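\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\hent}{\widehat{\mathrm E}\mathrm{nt}}
\newcommand{\ga}{\alpha}
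\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}

\title[Heavy-tail directed polymers: a short proof]{Weak-coupling limits of heavy-tail directed polymers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the scaling limits found by Berger and Torri for the $(1+1)$-dimensional directed polymer whose weights have tail exponent $\ga\in(1/2,2)$, including the limit conjectured by Dey and Zygouras. All the regimes strictly between the diffusive and the ballistic scale follow from a single convergence. Small weights are removed by a fractional moment and distant weights by bounding their sum; convexity then leaves finitely many sites. No last-passage percolation estimate is needed, and the finiteness of the limiting variational problem comes out of the proof. We also sharpen the bound on transversal fluctuations, and give a brief separate proof of the result for $\ga<1/2$.
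\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: polymers among heavy-tail weights}

\subsection{The model}
Let $S$ be the simple symmetric random walk on $\bbZ$ started at $0$, with law $\bP$. Let $(\go_{i,x})_{i\ge1,x\in\bbZ}$ be independent copies of a random variable $\go\ge0$, with law $\bbP$. The polymer of length $n$ at inverse temperature $\gb>0$ is the probability measure
\[
\frac{d\bP^\go_{n,\gb}}{d\bP}(S)=\frac1{\bZ^\go_{n,\gb}}\exp\Big(\gb\sum_{i=1}^n\go_{i,S_i}\Big).
\]
The model goes back to Huse and Henley \cite{HH}; see \cite{Co} for an account. In a \emph{weak-coupling limit}, in the sense of Alberts, Khanin and Quastel \cite{AKQ}, one lets $\gb=\gb_n$ depend on $n$. The aim is to describe $\log\bZ^\go_{n,\gb_n}$ and the transversal displacement $M:=\max_{i\le n}|S_i|$.

\subsection{Heavy tails and earlier work}
We assume throughout that
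\begin{equation}\label{tail}
\bbP(\go>y)=L(y)\,y^{-\ga},\qquad L\text{ slowly varying},\quad \ga\in(0,2).
\end{equation}
Auffinger and Louidor \cite{AL}, building on Hambly and Martin \cite{HM}, treated the temperatures at which the relevant weights lie at distance of order $n$ from the axis. Dey and Zygouras \cite{DZ} treated the scale $\sqrt n$, and conjectured that the scales in between are governed by an energy--entropy variational problem \cite[Conjecture~1.7]{DZ}. This conjecture is the main theorem of Berger and Torri \cite[Theorem~2.4]{BT}. They also found two further regimes, at and below the scale $\sqrt{n\log n}$, and showed that there is no intermediate scale when $\ga<1/2$.

Their proof relies on the entropy-controlled last-passage percolation (E-LPP) of the companion paper \cite{ELPP}. There one bounds the number of random points that a path of given entropy can collect, proves that the continuum problem is finite, and proves that the discrete variational problem converges to it. In \cite{BT} the partition function is then compared with the discrete problem through order statistics and successive truncations, with different arguments for the different regimes. The extension to non-directed polymers \cite{BTW} also goes through E-LPP. Recently, Baslingker, Spivak and Vir\'ag \cite{BSV} obtained sharp bounds for the zero-temperature Poisson model by means of an exponential sum over paths. We use a sum of this kind directly on the partition function, which lets us dispense with E-LPP, with order statistics and with the discrete variational problem.

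\section{Main results: one limit for the intermediate regimes}

\subsection{Scales and notation}
Let $m(y):=\inf\{z:\bbP(\go>z)\le1/y\}$, a regularly varying function of index $1/\ga$. When $\ga\in(1/2,2)$ we always assume that
\begin{equation}\label{window}
\gb_n\,m(n^2)/n\to0\qquad\text{and}\qquad\gb_n\,m(n^{3/2})\to\infty ,
\end{equation}
the two boundary cases being those of \cite{AL} and \cite{DZ}. The scale $h=h_n$ is the one at which the largest weight balances the cost of reaching it:
\begin{equation}\label{def:h}
\gb_n\,m(nh)\sim H,\qquad\text{where } H:=h^2/n .
\end{equation}
Since $m(y)/y^2$ is regularly varying of negative index, for any $k_n\ge1$ and $c\in[0,\infty]$,
\begin{equation}\label{compare}
\gb_n\,m(nk_n)\,n/k_n^2\to c\quad\Longleftrightarrow\quad (h/k_n)^{2-1/\ga}\to c .
\end{equation}
In particular \eqref{window} says that $\sqrt n\ll h\ll n$, so that $H\to\infty$. We put
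\[
\kappa_n:=\frac{\log n}{2H},\qquad \mu_n:=\bbE\big[\gb_n\go\,\ind_{\{\gb_n\go\le1\}}\big],\qquad \bar\bZ_n:=e^{-n\mu_n}\,\bZ^\go_{n,\gb_n}.
\]
Thus $n^{-1/2}=e^{-\kappa_nH}$: the number $\kappa_n$ is the extra cost, in units of $H$, of hitting a prescribed site exactly. When $\ga<1/2$ we simply set $h:=n$.

\subsection{The limiting objects}\label{sec:limit}
Let $\cP$ be a Poisson process of points $(w,t,x)\in(0,\infty)\times[0,1]\times\bbR$ with intensity $\frac\ga2w^{-\ga-1}\,dw\,dt\,dx$. For a finite set $\Delta\subset\cP$ with times $t_1<\dots<t_k$, and with $t_0=x_0=0$, write
\[
\pi(\Delta):=\sum_{j=1}^kw_j,\qquad \ent(\Delta):=\sum_{j=1}^k\frac{(x_j-x_{j-1})^2}{2(t_j-t_{j-1})}.
\]
We use $\ent$ also for sets of lattice sites. For $\kappa\in[0,\infty]$ and $\gl>0$, with $\infty\cdot0=0$, define
\begin{equation}\label{def:V}
\cV_\kappa(\gl):=\sup_{\Delta\subset\cP,\ 1\le|\Delta|<\infty}\big\{\gl\pi(\Delta)-\ent(\Delta)-\kappa(|\Delta|-1)\big\},\qquad \cV_\kappa:=\cV_\kappa(1).
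\end{equation}

The limits in \cite{DZ,BT} are expressed through paths. For an absolutely continuous $s:[0,1]\to\bbR$ with $s(0)=0$ and $\ent(s):=\frac12\int_0^1 (s')^2<\infty$, let $\pi(s)$ and $N(s)$ be the total weight and the number of the points of $\cP$ on its graph. A path through $\Delta$ has entropy at least $\ent(\Delta)$. Equality holds for the polygonal interpolation, continued by a constant, which a.s.\ meets no other point of $\cP$. Hence, for $\tau\in(0,\infty)$,
\begin{equation}\label{dictionary}
\begin{gathered}
\cT_1:=\sup_s\{\pi(s)-\ent(s)\}=\cV_0\vee0,\qquad
W_1:=\sup_{(w,t,x)\in\cP}\Big\{w-\frac{x^2}{2t}\Big\}=\cV_\infty,\\
\widetilde\cT^{(\ge1)}_\tau:=\sup_{s:\,1\le N(s)<\infty}\Big\{\pi(s)-\ent(s)-\frac{N(s)}{2\tau}\Big\}=\cV_{1/(2\tau)}-\frac1{2\tau}.
\end{gathered}
\end{equation}

By a \emph{site} we mean a pair $(i,x)$ with $1\le i\le n$, $x\in\bbZ$ and $i+x$ even. Since $nh\,\bbP(\go>w\,m(nh))\to w^{-\ga}$, the point process
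\[
\cP_n:=\big\{\big(\go_{i,x}/m(nh),\ i/n,\ x/h\big):(i,x)\text{ a site}\big\}
\]
converges in law to $\cP$; parity accounts for the factor $\frac12$ in the intensity. By Skorokhod's theorem \cite[Corollary~5.12]{Ka}, we realize $\cP$ and the environments for all $n$ on one probability space so that $\cP_n\to\cP$ a.s. Then, for fixed $\gep,A>0$, the finitely many points of $\cP_n$ in $\{w>\gep,|x|\le A\}$ converge one by one to those of $\cP$, a.s.\ \cite[Chapter~3]{Re}. Convergence in probability refers to this coupling, and it implies convergence in distribution.

\subsection{Results I: $\ga\in(1/2,2)$}
The first result bounds the transversal fluctuations. It is \cite[Theorem~2.2]{BT} without the factor $n$ that multiplies the exponential there.

\begin{theorem}\label{thm:fluct}
Let $\ga\in(1/2,2)$, assume \eqref{window}, and let $0<\nu<2(\ga\wedge1)-1$. There is a constant $C$ such that for all $n\ge1$ and $A\ge1$,
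\[
\bbP\Big(\bP^\go_{n,\gb_n}(M\ge Ah)\ge e^{-A^2H/32}\Big)\le CA^{-\nu}.
\]
\end{theorem}

The second result contains all the scaling limits. We write $\log^+z:=\log(z\vee1)$ for $z\in\bbR$.

\begin{theorem}\label{thm:main}
Let $\ga\in(1/2,2)$, assume \eqref{window}, and suppose that $\kappa_n\to\kappa\in[0,\infty]$. Then $0<\cV_\kappa<\infty$ a.s., and
\[
\frac1H\log^+\Big(\sqrt n\,\big(\bar\bZ_n-1\big)\Big)\xrightarrow{\ \bbP\ }\cV_\kappa .
\]
\end{theorem}

We now state its three cases in the form of \cite[Theorems 2.4--2.7]{BT}. Regimes 1 and 5 in that paper are the results of \cite{AL} and \cite{DZ}, which we neither use nor reprove. Set
\begin{gather*}
B_n:=\gb_n\,m\big(n^{3/2}\sqrt{\log n}\big)/\log n,\\
F_n:=\log\bZ^\go_{n,\gb_n}-n\gb_n\bbE[\go]\,\ind_{\{\ga\ge3/2\}},\qquad
F_n':=\log\bZ^\go_{n,\gb_n}-n\mu_n\ind_{\{\ga\ge1\}} .
\end{gather*}
In the three corollaries, $\ga\in(1/2,2)$ and \eqref{window} holds. By \eqref{def:h}, the normalization $H$ may be replaced by $\gb_nm(nh)$.

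\subsubsection*{\underline{Regime 2}: $\kappa=0$}
Here $\sqrt{n\log n}\ll h\ll n$, and we obtain the Dey--Zygouras conjecture.

\begin{corollary}\label{cor:2}
If $B_n\to\infty$, then $F_n/H\to\cT_1$ in probability, and $0<\cT_1<\infty$ a.s.
\end{corollary}

\subsubsection*{\underline{Regime 3}: $0<\kappa<\infty$}
If $B_n\to\gb\in(0,\infty)$, then $H/\log n\to\tau:=\gb^{2\ga/(2\ga-1)}$ by \eqref{compare}. (The arXiv version of \cite{BT} writes $\gb$ for both limits; the one that enters the variational problem is $\tau$.)

\begin{corollary}\label{cor:3}
If $B_n\to\gb\in(0,\infty)$, then $F_n/H\to\widetilde\cT_\tau:=\widetilde\cT^{(\ge1)}_\tau\vee0$ in probability. Moreover, $H^{-1}\log F_n'\to\widetilde\cT_\tau^{(\ge1)}$ in probability on the event $\{\widetilde\cT^{(\ge1)}_\tau<0\}$.
\end{corollary}

\subsubsection*{\underline{Regime 4}: $\kappa=\infty$}
Here $\sqrt n\ll h\ll\sqrt{n\log n}$, and only singletons compete in \eqref{def:V}.

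\begin{corollary}\label{cor:4}
If $B_n\to0$, then $H^{-1}\log(\sqrt n\,F_n')\to W_1$ in probability, and $0<W_1<\infty$ a.s.
\end{corollary}

\subsection{Results II: $\ga\in(0,1/2)$}
Let $\mathrm{Lip}_1$ be the set of $1$-Lipschitz paths on $[0,1]$ with $s(0)=0$. Put $\hent(s):=\int_0^1I(s')$, where $I(y):=\frac{1+y}2\log(1+y)+\frac{1-y}2\log(1-y)$. For $\gb\ge0$, let
\[
\cN:=\big\{\gb\pi(s)\le\hent(s)\text{ for all }s\in\mathrm{Lip}_1\big\}.
\]
This is the event, written $\{\widehat\cT_\gb=0\}$ in \cite{BT}, on which the limit of \cite{AL} vanishes. Let $\rho(t,x):=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $\cW:=\sum_{(w,t,x)\in\cP}w\,\rho(t,x)$. The next statement contains \cite[Theorem~2.10]{BT}.

\begin{theorem}\label{thm:small}
Let $\ga\in(0,1/2)$ and $\gb_nm(n^2)/n\to\gb\in[0,\infty)$. For every $\gep>0$ there is $c_0>0$ such that, for large $n$,
\begin{equation}\label{small:fluct}
\bbP\Big(\cN\cap\big\{\exists A\ge1:\ \bP^\go_{n,\gb_n}(M\ge A\sqrt n)\ge e^{-c_0A^2}\big\}\Big)\le\gep .
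\end{equation}
Moreover, the law of $\frac{\sqrt n}{\gb_nm(n^{3/2})}\log\bZ^\go_{n,\gb_n}$ given $\cN$ converges to the law of $2\cW$.
\end{theorem}

\subsection{Comments on the method}
Several ingredients are borrowed. Reducing to finitely many large weights is the scheme of \cite{HM,AL}. Splitting the weights by convexity, the first-moment bound for weights below $1/\gb_n$, and the Cauchy--Schwarz step in Theorem~\ref{thm:fluct} are in \cite{BT}. Fractional moments are a classical tool for polymers \cite{CV,La}, and so is the decomposition into Bernoulli layers for greedy lattice animals \cite{Ma}. The sum in \eqref{expsum}, with its parameter equal to the inverse of the weight, is the lattice form of the one that gives the upper bound in \cite[Theorem~2]{BSV}. Section~\ref{sec:small} follows the outline of \cite[Section~7]{BT}, with shorter steps.

The simplification comes from three observations. First, a fractional power of the partition function is bounded by that exponential sum, so one never has to pass to zero temperature. Second, the quantity in Theorem~\ref{thm:main} is a quasi-convex function of the environment, so one truncation serves in all regimes, whether $\bar\bZ_n$ diverges or tends to $1$. Third, the partition functions are shown to be tight before anything is known about the continuum problem, whose finiteness then follows.

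\subsection{Organization of the proofs}
\ \par
$\ast$ Section~\ref{sec:est} contains the two estimates, for small and for large weights.

$\ast$ Section~\ref{sec:fluct} deduces Theorem~\ref{thm:fluct}, which is not used afterwards.

$\ast$ Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its corollaries.

$\ast$ Section~\ref{sec:small} proves Theorem~\ref{thm:small}; from the other proofs it uses only Section~\ref{sec:prelim}.

\section{Two estimates on the environment}\label{sec:est}

\subsection{Notation and standard facts}\label{sec:prelim}
Put $v_{i,x}:=\gb_n\go_{i,x}$ and $\bar v:=v-\mu_n$. For a real function $f$ on the sites, let
\[
f(S):=\sum_{i=1}^nf_{i,S_i},\qquad \bZ[f]:=\bE\big[e^{f(S)}\big],
\]
so that $\bar\bZ_n=\bZ[\bar v]$. The functional $\bZ$ is increasing, and $\log\bZ$ is convex by H\"older's inequality. Writing $e^f=1+(e^f-1)$ at each site gives
\begin{equation}\label{chaos}
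\bZ[f]=\sum_\Delta\bP(\Delta\subset S)\prod_{(i,x)\in\Delta}\big(e^{f_{i,x}}-1\big).
\end{equation}
Here $\Delta$ runs over sets of sites with distinct times, $\Delta\subset S$ means that the walk visits all of them, and the empty set contributes $1$.

Let $p(i,x):=\bP(S_i=x)$. The Chernoff and Doob inequalities give $p(i,x)\le e^{-x^2/2i}$ and $\bP(M\ge r)\le2e^{-r^2/2n}$, whence
\begin{equation}\label{chernoff}
\bP(\Delta\subset S)\le e^{-\ent(\Delta)},\qquad\bE\big[e^{M^2/4n}\big]\le3 .
\end{equation}
By Stirling's formula, uniformly for $|x|\le i/2$ with $i+x$ even,
\begin{equation}\label{stirling}
p(i,x)\asymp i^{-1/2}e^{-iI(x/i)},\qquad\text{where } I(y)\ge y^2/2\text{ and }I(y)\sim y^2/2\text{ as }y\to0 .
\end{equation}
Using the Chernoff bound for $|x|>i/2$, and then $i^{-1/2}e^{-x^2/8i}\le C/|x|$, we get
\begin{equation}\label{kernel}
p(i,x)\le Ci^{-1/2}e^{-x^2/4i},\qquad\text{and}\qquad p(i,x)\le Cn^{-1/2}e^{-x^2/8n}\ \text{ if } i\le n\le x^2 .
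\end{equation}

From \eqref{tail} we use the bounds of Potter and Karamata \cite[Section~1.5]{BGT}: for $0<a<\ga<b$, large $y$ and all $w\in(0,1]$,
\begin{equation}\label{RV}
\begin{gathered}
\bbP(\go>wy)\le Cw^{-b}\,\bbP(\go>y),\\
\bbE[\go^a;\go>y]\le Cy^a\,\bbP(\go>y),\qquad\bbE[\go^b;\go\le y]\le Cy^b\,\bbP(\go>y).
\end{gathered}
\end{equation}

\subsection{Small weights}
From here to the end of Section~\ref{sec:main}, $\ga\in(1/2,2)$ and \eqref{window} holds. Fix $a\in(\frac12,\ga\wedge1)$ and $b\in(\ga,2)$. Since $\bbP(v>H)\sim1/(nh)$, \eqref{RV} gives, for large $n$,
\begin{equation}\label{vtail}
\bbP(v>wH)\le\frac{Cw^{-b}}{nh}\quad(0<w\le1),\qquad\sigma:=\bbE[v^2;v\le H]\le\frac{CH^2}{nh}.
\end{equation}
For $\gep\in(0,1]$ and $n$ so large that $\gep H\ge1$, we split the environment as
\[
\bar v=g+\ell,\qquad g:=v\ind_{\{v\le\gep H\}}-\mu_n,\qquad\ell:=v\ind_{\{v>\gep H\}} .
\]
The following lemma replaces E-LPP.

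\begin{lemma}\label{lem:key}
Let $(\eta_{i,x})$ be i.i.d.\ Bernoulli variables of parameter $q>0$, and let $u\ge1$. Then
\[
\bbE\log\bZ[u\eta]\le u+13\,n\,u^{4/3}q^{2/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{chaos} and \eqref{chernoff}, $\bZ[u\eta]\le\sum_\Delta\ind_{\{\eta=1\text{ on }\Delta\}}\,e^{u|\Delta|-\ent(\Delta)}$. The function $z\mapsto z^{1/u}$ is subadditive, so for every $\theta>0$,
\begin{equation}\label{expsum}
\bbE\big[\bZ[u\eta]^{1/u}\big]\le\sum_\Delta(eq)^{|\Delta|}e^{-\ent(\Delta)/u}
\le e^{\theta n}\sum_{k\ge0}\Big(eq\sum_{t\ge1}\sum_{x\in\bbZ}e^{-\theta t-x^2/(2ut)}\Big)^k .
\end{equation}
For the second inequality we inserted $e^{\theta(n-t_k)}\ge1$, where $t_k$ is the last time of $\Delta$, and summed freely over the increments of $\Delta$. Now $\sum_xe^{-x^2/(2ut)}\le1+\sqrt{2\pi ut}\le4\sqrt{ut}$, and $\sum_{t\ge1}\sqrt t\,e^{-\theta t}\le\theta^{-1/2}\sum_{t\ge1}e^{-\theta t/2}\le2\theta^{-3/2}$. The ratio of the geometric series is therefore at most $1/2$ for $\theta=(16eq\sqrt u)^{2/3}\le13u^{1/3}q^{2/3}$. Jensen's inequality gives $\bbE\log\bZ[u\eta]\le u(\log2+\theta n)$.
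\end{proof}

\begin{lemma}\label{lem:small}
For every $\gl\in\bbR$ there is a constant $C$, independent of $\gep$, such that:
\begin{enumerate}
\item[(i)] $\limsup_{n\to\infty}H^{-1}\,\bbE\log^+\bZ[\gl g]\le C\gep^{(4-2b)/3}$;
\item[(ii)] if $\kappa_n\to\kappa>|\gl|\gep$, then $\bbE\big|\bZ[\gl g]-1\big|\le Cn^{-1/2}H^2e^{|\gl|\gep H}$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $g=g_0+g_1$ with $g_1:=v\ind_{\{1<v\le\gep H\}}$, and put $\Lambda:=2|\gl|+1$. By convexity and monotonicity, $\bZ[\gl g]\le\bZ[2\gl g_0]\vee\bZ[\Lambda g_1]$. The variable $g_0$ is centered, is bounded by $1$, and has variance at most $\sigma$. Hence $\bbE\bZ[2\gl g_0]=(\bbE e^{2\gl g_0})^n\le e^{Cn\sigma}$ and, as $H/h=h/n\to0$,
\[
\bbE\log^+\bZ[2\gl g_0]\le\log\big(1+\bbE\bZ[2\gl g_0]\big)\le\log2+CH^2/h=o(H).
\]
For the integers $j\ge1$ such that $2^{1-j}\gep H>1$, set
\[
w_j:=2^{-j}\gep,\qquad c_j:=\frac1{j(j+1)},\qquad u_j:=\frac{2\Lambda w_jH}{c_j}\ge1,\qquad\eta^j:=\ind_{\{v>w_jH\}} .
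\]
Then $\Lambda g_1\le\sum_jc_ju_j\eta^j$ and $\sum_jc_j\le1$, so $0\le\log\bZ[\Lambda g_1]\le\sum_jc_j\log\bZ[u_j\eta^j]$. We apply Lemma~\ref{lem:key} and \eqref{vtail} to each term. Since $nH^{1/3}(nh)^{-2/3}=1$ and $0<(4-2b)/3<1$,
\[
\bbE\log\bZ[\Lambda g_1]\le CH\sum_{j\ge1}\Big(w_j+c_j^{-1/3}w_j^{(4-2b)/3}\Big)\le C'H\gep^{(4-2b)/3}.
\]

(ii) We have $0\le\bbE g\le\sigma$, $\bbE g^2\le\sigma$ and $|g|\le\gep H$, so $\bbE e^{\gl g}\le1+C\sigma e^{|\gl|\gep H}$. Also $n\sigma\le Cn^{-1/2}H^2$, and $n^{-1/2}H^2e^{|\gl|\gep H}\to0$ by assumption. Taking the $n$-th power,
\[
\bbE\bZ[\gl g]-1\le Cn^{-1/2}H^2e^{|\gl|\gep H}.
\]
It remains to bound the negative part of $\bZ[\gl g]-1$. As $e^y-1\ge y$, it is at most $|\gl\,\bE g(S)|$, where $\bE g(S)=\sum p(i,x)g_{i,x}$. This sum has mean in $[0,n\sigma]$ and variance at most $\sigma\sum p(i,x)^2\le C\sigma\sqrt n\le C'H^2/n$. Thus $\bbE|\bE g(S)|\le Cn^{-1/2}H^2$.
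\end{proof}

\subsection{Large weights}
Because $\ga>1/2$, even the sum of all the large weights in a wide strip does not pay for crossing it.

\begin{lemma}\label{lem:large}
Fix $\gep\in(0,1]$ and $\gl>0$. There are $C$ and $n_0$ such that, for $n\ge n_0$ and $A\ge1$, the event
\[
\cG_A:=\Big\{\gl\sum_{i\le n,\,|x|\le r}\ell_{i,x}\le\frac{r^2}{16n}\ \text{ for all } r\ge Ah\Big\}
\]
has probability at least $1-CA^{1-2a}$.
\end{lemma}

\begin{proof}
For $q\ge1$ let $X_q:=H^{-1}\sum_{i\le n,|x|\le qh}\ell_{i,x}$. By \eqref{RV}, $\bbE[(\ell/H)^a]\le C/(nh)$. Since $a<1$, this gives $\bbE X_q^a\le Cq$. If $\cG_A$ fails, then $\gl X_q>q^2/64$ for some $q=2^jA$ with $j\ge1$. By Markov's inequality this has probability at most $C\sum_{j\ge1}(2^jA)^{1-2a}$, and $1-2a<0$.
\end{proof}

\section{Transversal fluctuations: proof of Theorem~\ref{thm:fluct}}\label{sec:fluct}

Choose $a=(1+\nu)/2$ and $\gep=1$. We have $\bZ[\bar v]\ge\bZ[g]\ge1/\bZ[-g]$, so the Cauchy--Schwarz inequality gives
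\[
\bP^\go_{n,\gb_n}(M\ge Ah)\le\bE\big[e^{2\ell(S)};M\ge Ah\big]^{1/2}\ \bZ[2g]^{1/2}\ \bZ[-g].
\]
On the event $\cG_A$ of Lemma~\ref{lem:large} with $\gl=2$, \eqref{chernoff} yields
\[
\bE\big[e^{2\ell(S)};M\ge Ah\big]\le\bE\big[e^{M^2/16n};M\ge Ah\big]\le3e^{-3A^2H/16}.
\]
By Lemma~\ref{lem:small}(i) and Markov's inequality, $\bZ[2g]$ and $\bZ[-g]$ are both at most $e^{A^2H/32}$ with probability at least $1-CA^{-2}$. So, with probability at least $1-CA^{-\nu}$,
\[
\bP^\go_{n,\gb_n}(M\ge Ah)\le\sqrt3\,e^{-3A^2H/64}<e^{-A^2H/32},
\]
provided $n$ exceeds a constant independent of $A$. For each of the remaining $n$, the event in the theorem is empty once $A>n/h$, and it suffices to enlarge $C$. \qed

\section{Regimes 2, 3 and 4: proof of Theorem~\ref{thm:main}}\label{sec:main}

Define
\[
\bY[f]:=\frac1H\log^+\Big(\sqrt n\,\big(\bZ[f]-1\big)\Big).
\]
We must show that $\bY[\bar v]\to\cV_\kappa$. Being a nondecreasing function of the convex functional $\bZ$, the functional $\bY$ is quasi-convex:
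\begin{equation}\label{quasi}
\bY[\theta f_1+(1-\theta)f_2]\le\bY[f_1]\vee\bY[f_2],\qquad0\le\theta\le1 .
\end{equation}
Given $\gep\in(0,1]$ and $A\ge1$, we write $\bar v=f+R$, with main term and remainder
\[
f:=\ell\,\ind_{\{|x|\le Ah\}},\qquad R:=g+\hat\ell,\qquad\text{where }\hat\ell:=\ell\,\ind_{\{|x|>Ah\}} .
\]

\subsection{Step 1: the main term}
Let $\Gamma$ be the finite set of points of $\cP$ with $w>\gep$ and $|x|\le A$. Let $\cV^{\gep,A}(\gl)$ be the positive part of the supremum \eqref{def:V} restricted to $\Delta\subset\Gamma$; it is $0$ if $\Gamma$ is empty.

\begin{lemma}\label{lem:finite}
For every $\gl>0$, $\bY[\gl f]\to\cV^{\gep,A}(\gl)$ a.s.\ as $n\to\infty$.
\end{lemma}

\begin{proof}
For large $n$, the sites where $f\ne0$ correspond to the points of $\Gamma$, whose times are distinct and positive. Let $\Delta\subset\Gamma$ be nonempty and let $\Delta_n$ be the corresponding set of sites. By \eqref{stirling}, since $h\ll n$ and $H\to\infty$,
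\[
\sqrt n\ \bP(\Delta_n\subset S)\prod_{\Delta_n}\big(e^{\gl v_{i,x}}-1\big)
=\exp\Big(H\big\{\gl\pi(\Delta)-\ent(\Delta)-\kappa_n(|\Delta|-1)+o(1)\big\}\Big).
\]
By \eqref{chaos}, $\sqrt n\,(\bZ[\gl f]-1)$ is the sum of these $2^{|\Gamma|}-1$ terms.
\end{proof}

\subsection{Step 2: the remainder}

\begin{lemma}\label{lem:rest}
For all $\gl\in\bbR$ and $\gd>0$, $\displaystyle\lim_{\gep\to0}\,\limsup_{A\to\infty}\,\limsup_{n\to\infty}\,\bbP\big(\bY[\gl R]>\gd\big)=0$.
\end{lemma}

\begin{proof}
By \eqref{quasi}, $\bY[\gl R]\le\bY[2\gl g]\vee\bY[2\gl\hat\ell\,]$. As $\gl$ is arbitrary, it suffices to treat $\bY[\gl g]$ and $\bY[\gl\hat\ell\,]$.

If $\kappa=0$, we use $\bY[\gl g]\le\kappa_n+H^{-1}\log^+\bZ[\gl g]$, Lemma~\ref{lem:small}(i) and Markov's inequality. If $\kappa>0$, then as soon as $|\gl|\gep<\gd\wedge\kappa$, Lemma~\ref{lem:small}(ii) gives $\bbP(\bY[\gl g]>\gd)\le CH^2e^{(|\gl|\gep-\gd)H}\to0$.

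For $\gl\le0$ we have $\bY[\gl\hat\ell\,]=0$, so let $\gl>0$. If $\hat\ell(S)>0$, consider a visited site $(i,x)$ with $\hat\ell_{i,x}>0$ and $|x|$ maximal. On $\cG_A$ we have $\gl\hat\ell(S)\le x^2/16n$. Therefore, on $\cG_A$, \eqref{kernel} gives
\[
\sqrt n\,\big(\bZ[\gl\hat\ell\,]-1\big)\le\sum_{(i,x):\,\hat\ell_{i,x}>0}\sqrt n\,p(i,x)\,e^{x^2/16n}\le C\sum_{(i,x)}\ind_{\{v_{i,x}>\gep H\}}\,e^{-x^2/16n}.
\]
By \eqref{vtail}, the last sum has mean at most $C\gep^{-b}\sqrt n/h\to0$. By Lemma~\ref{lem:large}, we conclude that $\limsup_n\bbP(\bY[\gl\hat\ell\,]>0)\le C_{\gep,\gl}A^{1-2a}$.
\end{proof}

\subsection{Step 3: conclusion}
The region $\{\gl w>x^2/2t\}$ has infinite intensity, because $\int_0^1x^{-2\ga}dx=\infty$. Hence $\cV_\kappa(\gl)>0$ a.s. Every finite $\Delta\subset\cP$ eventually lies in $\Gamma$, so $\cV^{\gep,A}(\gl)\uparrow\cV_\kappa(\gl)\in(0,\infty]$ as $A\uparrow\infty$ and $\gep\downarrow0$.

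Let $0<\gl<\gl'$, $\theta:=\gl/\gl'$ and $\Lambda:=\gl/(1-\theta)$. Since $\gl\bar v=\theta\gl'f+(1-\theta)\Lambda R$ and $\gl f=\theta\gl'\bar v-(1-\theta)\Lambda R$, \eqref{quasi} gives
\[
\bY[\gl\bar v]\le\bY[\gl'f]\vee\bY[\Lambda R],\qquad\bY[\gl f]\le\bY[\gl'\bar v]\vee\bY[-\Lambda R].
\]
By Lemmas~\ref{lem:finite} and \ref{lem:rest}, for each $\gd>0$ the inequalities
\begin{equation}\label{sandwich}
\bY[\gl\bar v]\le\cV^{\gep,A}(\gl')+\gd,\qquad\cV^{\gep,A}(\gl)\le\bY[\gl'\bar v]+\gd
\end{equation}
hold with probability tending to $1$ as $n\to\infty$, then $A\to\infty$, then $\gep\to0$.

Since $\cV^{\gep,A}(\gl')$ is finite, the first inequality shows that $(\bY[\gl\bar v])_n$ is tight for every $\gl>0$. The second gives $\bbP(\cV_\kappa(\gl)>y+\gd)\le\limsup_n\bbP(\bY[\gl'\bar v]>y)$ for all $y$, so $\cV_\kappa(\gl)<\infty$ a.s. The function $\gl\mapsto\cV_\kappa(\gl)$ is a supremum of increasing affine functions. It is thus a.s.\ finite and convex on $(0,\infty)$, hence continuous. Finally, for any $\gd>0$ and $0<\gl_1<1<\gl_2$, \eqref{sandwich} shows that
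\[
\bbP\big(\cV_\kappa(\gl_1)-2\gd\le\bY[\bar v]\le\cV_\kappa(\gl_2)+\gd\big)\xrightarrow[n\to\infty]{}1 .
\]
Letting $\gl_1,\gl_2\to1$ proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollaries~\ref{cor:2}--\ref{cor:4}}
By \eqref{compare} with $k_n=\sqrt{n\log n}$, the three regimes correspond to $\kappa=0$, $\kappa=1/(2\tau)$ and $\kappa=\infty$. Put $Y_n:=\bY[\bar v]$. Since $Y_n\to\cV_\kappa>0$, with probability tending to $1$ we have
\[
\log\bar\bZ_n=\log\big(1+e^{H(Y_n-\kappa_n)}\big).
\]
It follows that, in probability,
\begin{align}
H^{-1}\log\bar\bZ_n&\to(\cV_\kappa-\kappa)\vee0&&\text{if }\kappa<\infty,\label{lim1}\\
H^{-1}\log\big(\sqrt n\,\log\bar\bZ_n\big)&\to\cV_\kappa&&\text{on the event }\{\cV_\kappa<\kappa\}.\label{lim2}
\end{align}
In view of \eqref{dictionary}, only the centerings remain to be compared.

In \eqref{lim1} we may replace $\log\bar\bZ_n$ by $F_n$, because they differ by $o(H)$. Indeed, if $\ga\ge3/2$, the difference is $n\bbE[v;v>1]\le n\sigma+n\bbE[v;v>H]\le CH^2/h$, by \eqref{RV} and \eqref{vtail}. If $\ga<3/2$, pick $\theta\in(2\ga/3,\ga\wedge1)$. The difference is then
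\[
n\mu_n\le nH\,\bbE\big[(v/H)^\theta\big]\le CnH\,m(n^{3/2})^{-\theta}=o(H).
\]

In \eqref{lim2} we may replace $\log\bar\bZ_n$ by $F_n'$. The two are equal if $\ga\ge1$. If $\ga<1$, then $\sqrt n\cdot n\mu_n\le n^{3/2}\bbE[v;v\le H]\le CH$ by \eqref{RV}, which is negligible compared with $\sqrt n\log\bar\bZ_n=e^{H(\cV_\kappa+o(1))}$. \qed

\begin{remark}
In Regime 2 the scale $h$ in Theorem~\ref{thm:fluct} is also a lower bound. With probability tending to $\exp(-\gd\gep^{-\ga})$, the field $\ell$ vanishes on $\{|x|\le\gd h\}$, and then $\bP^\go_{n,\gb_n}(M\le\gd h)\le\bZ[g]/\bar\bZ_n$. By Lemma~\ref{lem:small}(i) and \eqref{lim1}, this ratio is at most $e^{-cH}$ with probability close to $1$ if $c$, then $\gep$, are small. It remains to take $\gd$ small.
\end{remark}

\section{The case $\ga\in(0,1/2)$: proof of Theorem~\ref{thm:small}}\label{sec:small}

Recall that now $h=n$, and that $v/n=(\gb+o(1))\,\go/m(n^2)$.

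\subsection{Step 1: paths at scale $n$}
For $\gd\in(0,1)$, let
\[
T_\gd:=\sup\big\{\gb\pi(s)-\hent(s):\ s\in\mathrm{Lip}_1,\ \|s\|_\infty\ge\gd\big\}.
\]
We claim that $T_\gd<0$ a.s.\ on $\cN$. The weights of $\cP$ in $\{|x|\le1\}$ are summable, so $\pi$ is upper semicontinuous on the compact set $\mathrm{Lip}_1$. As $\hent$ is lower semicontinuous, the supremum is attained. A maximizer has positive entropy. So if $T_\gd=0$, then $\gb>0$ and the maximizer visits some $(w,t,x)\in\cP$. Restricting the supremum to paths through $(t,x)$ then expresses $w$ as a function of $(t,x)$ and of the other points of $\cP$. By the Mecke formula \cite[Theorem~4.1]{LP}, a.s.\ no point has this property, which proves the claim.

Next we show that, for each $\theta>0$,
\begin{equation}\label{macro}
\bbP\Big(\bE\big[e^{v(S)};M\ge\gd n\big]>e^{n(T_\gd+\theta)}\Big)\to0 .
\end{equation}
Consider the sites with $|x|\le n$. By \eqref{RV}, the sum of $v$ over those with $\go\le\gep m(n^2)$ has mean at most $C\gep^{1-\ga}n$ for large $n$. The others converge to a finite set $\Gamma\subset\cP$. Mogulskii's theorem \cite[Theorem~5.1.2]{DeZe} states that $(S_{nt}/n)_{t\le1}$ satisfies a large deviation principle in the uniform norm, with good rate function $\hent$. For $\Delta\subset\Gamma$ with corresponding set of sites $\Delta_n$, its upper bound, applied to shrinking closed neighbourhoods, gives
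\[
\limsup_n\tfrac1n\log\bP(\Delta_n\subset S,\ M\ge\gd n)\le-\inf\big\{\hent(s):s\text{ visits }\Delta,\ \|s\|_\infty\ge\gd\big\}\le T_\gd-\gb\pi(\Delta).
\]
Summing over $\Delta$ and letting $\gep\to0$ proves \eqref{macro}.

\subsection{Step 2: all smaller scales}
Fix $b\in(\ga,1/2)$ and set
\[
X_\gd:=\sum_{i\le n,\ |x|\le\gd n}\frac{v_{i,x}}{1+x^2/n}.
\]
For $0<u\le2n$, \eqref{RV} gives $\bbE[1\wedge(v/u)]=\int_0^1\bbP(v>uy)\,dy\le Cn^{-2}(u/n)^{-b}$. Hence
\[
\bbE[1\wedge X_\gd]\le\frac Cn\sum_{|x|\le\gd n}\Big(\frac1n+\frac{x^2}{n^2}\Big)^{-b}\le C'\big(n^{b-1}+\gd^{1-2b}\big).
\]
If $X_\gd\le1/8$, every path with $M\le\gd n$ has $v(S)\le(1+M^2/n)/8$. Then \eqref{chernoff} gives $\bE[e^{v(S)};A\sqrt n\le M\le\gd n]\le4e^{-A^2/8}$ for all $A\ge1$. We take $\gd$ small and add Step~1, noting that only $A\le\sqrt n$ matters. For each $\gep>0$ we obtain $c>0$ such that, for large $n$, on $\cN$ and outside an event of probability $\gep$,
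\begin{equation}\label{gauss}
\bE\big[e^{v(S)};M\ge A\sqrt n\big]\le5e^{-cA^2}\qquad\text{for all }A\ge1 .
\end{equation}

\subsection{Step 3: linearization}
Let $\Sigma(r)$ be the sum of $v$ over the sites with $|x|\le r$. Truncating $\go$ at a large multiple of $m(nr)$ and using \eqref{RV} shows that $\Sigma(r)/(\gb_nm(nr))$ is tight. Put
\[
r:=\sqrt n\,\log n,\qquad a_n:=\gb_nm(n^{3/2})/\sqrt n,\qquad U_n:=\sum_{i\le n,\ |x|\le r}p(i,x)\,v_{i,x}.
\]
Since $\gb_nm(nr)\le n^{1-1/(2\ga)+o(1)}$, we have $U_n\le\Sigma(r)\to0$ in probability. From $y\le e^y-1\le ye^y$,
\[
U_n\le\bZ[v]-1\le e^{\Sigma(r)}U_n+\Sigma(n)\,\bE\big[e^{v(S)};M>r\big].
\]
The ratio $\gb_nm(n^2)/a_n$ grows polynomially, so by \eqref{gauss} the last term is $o(a_n)$ in probability on $\cN$. Thus, in probability on $\cN$,
\begin{equation}\label{linear}
\bZ[v]\to1\qquad\text{and}\qquad\log\bZ[v]=(1+o(1))\,U_n+o(a_n).
\end{equation}
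As $\bZ[v]\ge1$, the bound \eqref{gauss} also holds for $\bP^\go_{n,\gb_n}(M\ge A\sqrt n)$. On $\{\bZ[v]\le2\}$, the probability $\bP^\go_{n,\gb_n}(M<\sqrt n)\ge\frac12\bP(M<\sqrt n)$ is bounded away from $0$. We may therefore remove the factor $5$ by lowering $c$, which proves \eqref{small:fluct}.

\subsection{Step 4: the linear term}
Let $\varphi(y):=-\log\bbE e^{-y\go}$. Karamata's Tauberian theorem \cite[Corollary~8.1.7]{BGT} gives $\varphi(y)\sim\Gamma(1-\ga)\bbP(\go>1/y)$ as $y\downarrow0$, with $\Gamma(\cdot)$ Euler's function. So $n^{3/2}\varphi(y/m(n^{3/2}))$ converges locally uniformly to $\Gamma(1-\ga)y^\ga$. It is at most $C(y^{\ga/2}+y)$, by Potter's bound for $y\le1$ and by concavity for $y\ge1$. The local central limit theorem gives $\sqrt n\,p(i,x)\sim2\rho(i/n,x/\sqrt n)$ at sites, uniformly for $(i/n,x/\sqrt n)$ in compact subsets of $(0,1]\times\bbR$. With \eqref{kernel} for domination, we get for $\gl>0$
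\[
-\log\bbE e^{-\gl U_n/a_n}=\sum_{i\le n,\ |x|\le r}\varphi\Big(\frac{\gl\sqrt n\,p(i,x)}{m(n^{3/2})}\Big)\longrightarrow\frac{\Gamma(1-\ga)}2\int_0^1\!\!\int_\bbR\big(2\gl\rho(t,x)\big)^\ga\,dx\,dt .
\]
The limit is finite and equals $-\log\bbE e^{-2\gl\cW}$. Hence $U_n/a_n\to2\cW$ in law.

It remains to condition on $\cN$. Let $\cP_n'$ be $\cP_n$ without the sites with $|x|\le r$. It is independent of $U_n$, and it converges a.s.\ to $\cP$ because $r\ll n$. So, for bounded continuous $G$ and $\psi$,
\[
\bbE\big[G(\cP)\,\psi(U_n/a_n)\big]\to\bbE[G(\cP)]\ \bbE[\psi(2\cW)].
\]
By density in $L^1$, this extends to $G(\cP)=\ind_\cN$. Together with \eqref{linear}, this completes the proof. \qed

\end{document}
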